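\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\pithin}{\Pi^{\mathrm{thin}}}
\newcommand{\fund}{\pi_1^{\mathrm{thin}}}
\newcommand{\trans}{\mathrm{Trans}_G}
\newcommand{\transu}{\underline{\mathsf{Trans}}_G}
\newcommand{\gtors}{G\text{-}\mathsf{tors}}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\Man}{\mathsf{Man}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}

\title{Recovering Bundles with Connections from Parallel Transport:
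  A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Collier, Lerman and Wolbert
  that holonomy identifies the stack of principal bundles with
  connections with the stack of transport functors.  The bundle is
  built directly on the union of the values of a transport functor.
  The connection comes from the chain rule, applied to one explicit
  two-parameter family of paths.  The proof uses no calculus on path
  spaces, no diffeological bundles and no descent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a Lie group.  Recall that a connection on a principal
$G$-bundle $P\to M$ attaches to each path in $M$ an isomorphism between
the fibers over its endpoints, and that this isomorphism is unchanged by
homotopies of rank at most one, which are called thin.  The problem of
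recovering the bundle and the connection from these isomorphisms goes
back to Kobayashi \cite{K}.  Barrett \cite{B} and Caetano and Picken
\cite{CP} solved it in terms of based loops, Wood \cite{Wood} in terms
of groupoids of paths, and Schreiber and Waldorf \cite{SW} in the form
of an equivalence of categories.  A fuller history is in \cite{Men}.
Collier, Lerman and Wolbert \cite{CLW} defined a transport functor to be
a functor from the thin fundamental groupoid to $G$-torsors that is
smooth on based loops, and allowed all natural transformations as
morphisms.  Their main theorem \cite[Theorem~5.4]{CLW} says that holonomy
\[
\hol: B^\nabla G\longrightarrow \transu
\]
is an equivalence of categories fibered in groupoids over the category
$\Man$ of manifolds.  The purpose of this paper is to give a simpler
proof of that theorem, in the same generality.

The main difficulty is the following.  A transport functor lifts curves,
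and one has to show that the velocity of the lift depends only on the
velocity of the curve, and does so linearly and smoothly.  In \cite{CLW}
this rests on a lemma of Barrett about families of loops that shrink to
a point and on a corollary comparing two families of paths.  The bundle
is obtained there as an associated bundle of a diffeological principal
bundle of paths, and the two constructions are joined through an
auxiliary category of groupoid actions.  Schreiber and Waldorf pass
through descent data, and prove independence of the curve, linearity and
smoothness one after another \cite[Appendix~B]{SW}.  Berwick-Evans and
Pavlov \cite{BP} deduce linearity from homogeneity.  The shortest
treatment of this step that we know is Dumitrescu's \cite{D}; see also
Freed \cite[Appendix~B]{F} and Ludewig and Stoffel
\cite[Proposition~4.3]{LS}.  It starts from a given smooth bundle and
uses the differential of a map between infinite-dimensional manifolds of
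paths.  In Mann's recent diffeological reconstruction \cite{Mann} a
connection is by definition a rule for lifting paths, so the step does
not arise.

We replace this step by one formula.  For a curve $c$ in $\R^n$ consider
the paths
\begin{equation}\label{eq:intro}
t\longmapsto c(0)+a\int_0^t \dot c(br)\,dr .
\end{equation}
For $a=b$ they are initial arcs of $c$, for $b=0$ they are segments of
its tangent line, and for $a=0$ they are constant.  By the chain rule in
the two variables $a$ and $b$, the lifts of $c$ and of its tangent line
have the same initial velocity.  Linearity and smoothness come with
this, because the lifts of the lines through a point sweep out a smooth
section of the bundle.  The other constructions listed above are not
needed either: the smooth structure on the bundle comes from a single
comparison of two families of paths (Lemma~\ref{lem:compare}).

Several ingredients are borrowed.  Trivializing a bundle by transport
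along radial paths is classical and is common to
\cite{B,CP,SW,CLW}.  Horizontal spaces are described by velocities of
lifts in \cite{D} and by lifts of straight segments in \cite{CLW}.
Differentiating along the diagonal of a family whose axes are understood
is the idea behind Barrett's lemma (see \cite[Lemma~4.14]{CLW}).  The
integral in \eqref{eq:intro} is that of Hadamard's lemma, and a related
division argument is used in \cite[Lemma~B.2]{SW}.  Our contribution is
the observation that the one family \eqref{eq:intro} does all of the
infinitesimal work, and the short proof that results.

Part~1 concerns manifolds.  Sections~\ref{sec:paths}
and~\ref{sec:functors} set up the statement, and Section~\ref{sec:proof}
contains the proof.  Part~2 draws the formal consequences for stacks.
The appendix checks that our wording of the smoothness condition agrees
with the diffeological one.  We quote only the groupoid laws for thin
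homotopy classes and three textbook facts about connections.  No result
of \cite{CLW} is used.

\part{Transport over manifolds}

\section{Paths and thin homotopies}\label{sec:paths}

In this section we fix terminology, following \cite{CP,SW}.  The
material is standard.

\begin{definition}[Paths and families]
  A {\sf curve} in a manifold $M$ is a smooth map from an open interval
  to $M$.  A {\sf path} is a smooth map $[0,1]\to M$ that is constant
  near $0$ and near $1$.  We also regard a path as a curve on $\R$,
  constant on each side of $[0,1]$.  A family of paths $(p_u)_{u\in U}$,
  indexed by a manifold $U$, is {\sf smooth} if $(u,t)\mapsto p_u(t)$ is
  smooth.  A {\sf fan} is a smooth family of paths with a common initial
  point.
\end{definition}

We write $\gamma\inv$ for the reversal of a path $\gamma$, and
$\tau\gamma$ for the concatenation that traverses $\gamma$ first and
$\tau$ second.  Reversals and concatenations of smooth families are
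smooth.  Indeed, every partial derivative of $p_u(t)$ that involves $t$
vanishes at $t=0$ and $t=1$, so all one-sided partial derivatives agree
at a junction.

\begin{definition}[The thin fundamental groupoid]
  A {\sf thin homotopy} is a smooth map $H:[0,1]^2\to M$ with
  $\operatorname{rank} dH\le 1$ such that $H(t,r)$ is constant near
  $t=0$, constant near $t=1$, and independent of $r$ near $r=0$ and near
  $r=1$.  We then write $H(\cdot,0)\sim H(\cdot,1)$.  The points of $M$
  and the classes $[\gamma]$ of paths under $\sim$ form a groupoid
  $\pithin(M)$, with operations induced by concatenation, reversal and
  constant paths \cite[Lemma~2.3]{SW}.
\end{definition}

\begin{notation}
  Fix a smooth function $\beta:[0,1]\to[0,1]$ equal to $0$ near $0$ and
  to $1$ near $1$.  For a curve $c:I\to M$ and $a,b\in I$, the {\sf arc}
  of $c$ from $a$ to $b$ is the path
  \[
  c_a^b(t):=c\bigl(a+\beta(t)(b-a)\bigr).
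  \]
  A {\sf chart} is an open set $V\subset M$ identified with all of
  $\R^n$ by a diffeomorphism.  For $x,y\in V$ the {\sf segment} from $x$
  to $y$ is the path $\ell_{x,y}(t):=x+\beta(t)(y-x)$.
\end{notation}

\begin{lemma}\label{lem:arcs}
  For a curve $c:I\to M$ and $a,b,d\in I$ we have
  $c_b^d\,c_a^b\sim c_a^d$.  For a path $\gamma$ we have
  $\gamma_0^1\sim\gamma$.
\end{lemma}

\begin{proof}
  In both cases the two sides have the form $c\circ\phi$ and
  $c\circ\psi$, where $\phi,\psi:[0,1]\to I$ are smooth and have the
  same endpoints.  The homotopy
  \[
  H(t,r):=c\bigl((1-\beta(r))\phi(t)+\beta(r)\psi(t)\bigr)
  \]
  factors through $I$, so its rank is at most one.  It is independent of
  $r$ near $r=0$ and $r=1$.  In the first case it is constant near $t=0$
  and near $t=1$ because $\phi$ and $\psi$ are.  In the second case
  $c=\gamma$, $\phi=\beta$ and $\psi(t)=t$.  For $t$ near an end of
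  $[0,1]$ the argument of $\gamma$ then lies between $t$ and that end,
  where $\gamma$ is constant.
\end{proof}

\section{Transport functors and holonomy}\label{sec:functors}

In this section we recall transport functors and check that connections
give rise to them.  A {\sf $G$-torsor} is a nonempty manifold $X$ with a
right $G$-action such that $g\mapsto zg$ is a diffeomorphism $G\to X$
for each $z\in X$.  Torsors and equivariant maps form a groupoid
$\gtors$.

\begin{definition}[Transport functor]\label{def:transport}
  Given a functor $F:\pithin(M)\to\gtors$, write $\gamma\cdot z$ for
  $F([\gamma])(z)$.  We call $F$ a {\sf transport functor} if
  \[
  U\to F(x),\qquad u\mapsto p_u\cdot z
  \]
  is smooth for every $x\in M$, every $z\in F(x)$ and every smooth
  family $(p_u)_{u\in U}$ of loops at $x$.  Transport functors and all
  natural transformations between them form a groupoid $\trans(M)$.
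\end{definition}

This is \cite[Definition~3.5]{CLW}; see Appendix~\ref{app}.  We use the
following facts about a principal $G$-bundle $\pi:P\to M$.
\begin{enumerate}
\item[(C1)] The assignment $A\mapsto\ker A$ is a bijection from
  connection forms to smooth $G$-invariant distributions complementary
  to the fibers \cite[II.1]{KN}.
\item[(C2)] Given $A$, a curve has a unique horizontal lift through each
  point over it.  The resulting parallel transport
  $\|_\gamma:P_{\gamma(0)}\to P_{\gamma(1)}$ is equivariant, and
  $\|_{\tau\gamma}=\|_\tau\circ\|_\gamma$ \cite[II.3]{KN}.  By smooth
  dependence of solutions of ordinary differential equations on
  parameters, $u\mapsto\|_{p_u}z$ is smooth for every fan $(p_u)$ and
  every $z$ over its initial point.
\item[(C3)] A bundle with a flat connection over $\R^2$ has a global
  horizontal section through each point \cite[II, Corollary~9.2]{KN}.
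\end{enumerate}

\begin{proposition}\label{prop:hol}
  For a bundle with connection $(P,A)$ over $M$, the assignments
  $x\mapsto P_x$ and $[\gamma]\mapsto\|_\gamma$ define a transport
  functor $\hol(P,A)$.
\end{proposition}

\begin{proof}
  By (C2) only invariance under a thin homotopy $H$ needs proof; the
  argument is that of \cite{CP}.  Extend $H$ to $\R^2$ by composing with
  the nearest point projection onto the square.  By the boundary
  conditions the extension is smooth and has rank at most one.  It
  therefore pulls the curvature back to zero, and (C3) gives a lift
  $\tilde H:\R^2\to P$ that is tangent to $\ker A$ and has any
  prescribed value over $H(0,0)$ at the origin.  The curves
  $\tilde H(0,\cdot)$ and $\tilde H(1,\cdot)$ are horizontal lifts of
  constant curves, so they are constant.  Thus the horizontal lifts
  $\tilde H(\cdot,0)$ and $\tilde H(\cdot,1)$ have the same endpoints.
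\end{proof}

A {\sf morphism} $(P\to M,A)\to(P'\to M',A')$ is a smooth equivariant
map $\varphi:P\to P'$ with $\varphi^*A'=A$.  It covers a smooth map
$f:M\to M'$ and takes horizontal curves to horizontal curves.  Hence
\begin{equation}\label{eq:natural}
\varphi(\|_\gamma z)=\|_{f\circ\gamma}\,\varphi(z)
\qquad\text{for all paths $\gamma$ and all $z\in P_{\gamma(0)}$.}
\end{equation}
Let $B^\nabla G(M)$ be the groupoid of bundles with connections over $M$
and morphisms covering $\id_M$.  By \eqref{eq:natural}, restriction of
morphisms to fibers makes holonomy a functor
$\hol_M:B^\nabla G(M)\to\trans(M)$.

\section{The equivalence over a manifold}\label{sec:proof}

In this section we prove the following theorem, which is
\cite[Theorem~4.1]{CLW}.

\begin{theorem}\label{thm:manifold}
  The functor $\hol_M:B^\nabla G(M)\to\trans(M)$ is an equivalence of
  categories for any manifold $M$.
\end{theorem}

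We construct the bundle, then the connection, and then treat morphisms.
Fix a transport functor $F$ and let
\[
P:=\bigsqcup_{x\in M}F(x),
\]
with its projection $\pi:P\to M$ and its fiberwise $G$-action.  So far
$P$ is only a set.

\begin{lemma}\label{lem:compare}
  Let $(p_u)_{u\in U}$ and $(q_u)_{u\in U}$ be fans starting at $x$ and
  at $y$, with $p_u(1)=q_u(1)$ for all $u$.  Let $z\in P_x$ and
  $w\in P_y$.  Then the function $g:U\to G$ defined by
  $p_u\cdot z=(q_u\cdot w)\,g(u)$ is smooth.
\end{lemma}

\begin{proof}
  Fix $u_0\in U$.  Then $\delta:=p_{u_0}\inv q_{u_0}$ is a path from $y$
  to $x$, and
  \[
  w\,g(u)=(q_u\inv p_u\delta)\cdot(\delta\inv\cdot z).
  \]
  Since $(q_u\inv p_u\delta)$ is a smooth family of loops at $y$, the
  right hand side is a smooth map $U\to F(y)$.
\end{proof}

\begin{proposition}[The bundle]\label{prop:bundle}
  The set $P$ has the structure of a principal $G$-bundle over $M$ such
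  that $u\mapsto p_u\cdot z$ is smooth for every fan $(p_u)$ and every
  $z$ over its initial point.
\end{proposition}

\begin{proof}
  For each chart $V$ choose a point $o\in P$ over its origin and put
  \[
  \sigma(y):=\ell_{0,y}\cdot o,\qquad y\in V.
  \]
  By Lemma~\ref{lem:compare} any two of these sections differ, on the
  overlap of their charts, by a smooth $G$-valued function.  So the
  bijections $V\times G\to P|_V$, $(y,g)\mapsto\sigma(y)g$, are the
  local trivializations of a principal bundle.  Now let $(p_u)$ be any
  fan.  On the open set where $p_u(1)\in V$, the same lemma with
  $q_u=\ell_{0,p_u(1)}$ gives $p_u\cdot z=\sigma(p_u(1))\,g(u)$ with $g$
  smooth.
\end{proof}

For a curve $c$ defined at $0$ and a point $z\in P_{c(0)}$, define the
{\sf lift} of $c$ by
\[
\tilde c_z(s):=c_0^s\cdot z .
\]
It covers $c$, satisfies $\tilde c_z(0)=z$, and is smooth because the
arcs $c_0^s$ form a fan.  For a chart $V$ and $z\in P|_V$, define a
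section of $P|_V$ through $z$ by
\[
\sigma_z(y):=\ell_{\pi(z),y}\cdot z .
\]
This is smooth jointly in $z$ and $y$.  Indeed, for $z=\sigma(x)g$ it
equals $\bigl((\ell_{x,y}\ell_{0,x})\cdot o\bigr)g$, and the paths
$\ell_{x,y}\ell_{0,x}$ form a fan indexed by $V\times V$.  The next
lemma is the key step.

\begin{lemma}\label{lem:key}
  Let $c$ be a curve with $c(0)=x\in V$ and $\dot c(0)=v$, and let
  $z\in P_x$.  Then the velocity of $\tilde c_z$ at $0$ is
  $d\sigma_z(v)$.
\end{lemma}

\begin{proof}
  Choose $\epsilon>0$ so that $c$ maps $(-\epsilon,\epsilon)$ into
  $V=\R^n$.  For $|a|,|b|<\epsilon$ set
  \[
  p_{a,b}(t):=x+a\int_0^{\beta(t)}\dot c(br)\,dr .
  \]
  This is a fan starting at $x$, so $\Phi(a,b):=p_{a,b}\cdot z$ is
  smooth by Proposition~\ref{prop:bundle}.  We have $p_{s,s}=c_0^s$ and
  $p_{s,0}=\ell_{x,x+sv}$, while $p_{0,s}$ is the constant path.  Hence
  \[
  \Phi(s,s)=\tilde c_z(s),\qquad
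  \Phi(s,0)=\sigma_z(x+sv),\qquad
  \Phi(0,s)=z .
  \]
  By the chain rule the velocity of $\tilde c_z$ at $0$ is
  $\partial_a\Phi(0,0)+\partial_b\Phi(0,0)=d\sigma_z(v)+0$.
\end{proof}

\begin{proposition}[The connection]\label{prop:connection}
  There is a connection $A$ on $P$ with $\|_\gamma z=\gamma\cdot z$ for
  all paths $\gamma$ and all $z\in P_{\gamma(0)}$.
\end{proposition}

\begin{proof}
  Let $\calH_z\subset T_zP$ be the set of velocities at $0$ of the lifts
  $\tilde c_z$, where $c$ runs over all curves with $c(0)=\pi(z)$.  This
  definition involves no chart.  In any chart around $\pi(z)$,
  Lemma~\ref{lem:key} gives
  \[
  \calH_z=d\sigma_z(T_{\pi(z)}M).
  \]
  As $\sigma_z$ is a section, $\calH_z$ is a linear complement to the
  vertical space.  It depends smoothly on $z$ because $\sigma_z$ does,
  and it is $G$-invariant because $\sigma_{zg}=\sigma_z\,g$.  By (C1),
  $\calH=\ker A$ for a connection $A$.

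  Let $\gamma$ be a path, regarded as a curve on $\R$, and let
  $z\in P_{\gamma(0)}$.  For any $s_0$, Lemma~\ref{lem:arcs} gives
  \[
  \tilde\gamma_z(s_0+s)=\gamma_{s_0}^{s_0+s}\cdot\tilde\gamma_z(s_0).
  \]
  The right hand side is the lift of the curve $s\mapsto\gamma(s_0+s)$
  through $\tilde\gamma_z(s_0)$, so its velocity at $s=0$ lies in
  $\calH$.  Thus $\tilde\gamma_z$ is the horizontal lift of $\gamma$.
  By Lemma~\ref{lem:arcs} again,
  $\|_\gamma z=\tilde\gamma_z(1)=\gamma_0^1\cdot z=\gamma\cdot z$.
\end{proof}

We treat morphisms over an arbitrary smooth map at once, since Part~2
needs this and the proof is no longer.

\begin{proposition}[Morphisms]\label{prop:morphisms}
  Let $(P\to M,A)$ and $(P'\to M',A')$ be any two bundles with
  connections, and let $f:M\to M'$ be smooth.  Let $\varphi:P\to P'$ be
  an equivariant map of sets that covers $f$ and satisfies
  \eqref{eq:natural}.  Then $\varphi$ is smooth and $\varphi^*A'=A$.
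\end{proposition}

\begin{proof}
  Take a chart $V$ of $M$ and a point $o\in P$ over its origin.  By
  (C2), $\sigma(y):=\|_{\ell_{0,y}}o$ is a smooth section over $V$, and
  \[
  \varphi(\sigma(y)g)=\bigl(\|_{f\circ\ell_{0,y}}\varphi(o)\bigr)g
  \]
  is smooth in $(y,g)$.  So $\varphi$ is smooth.

  The horizontal lift of a curve $c$ through $z\in P_{c(0)}$ is
  $s\mapsto\|_{c_0^s}z$.  By \eqref{eq:natural}, $\varphi$ takes it to
  $s\mapsto\|_{(f\circ c)_0^s}\varphi(z)$, which is the horizontal lift
  of $f\circ c$.  Every vector of $\ker A$ is the velocity of a
  horizontal lift, so $\varphi^*A'$ vanishes on $\ker A$.  On vertical
  vectors $\varphi^*A'$ and $A$ agree by equivariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
  By Propositions~\ref{prop:bundle} and~\ref{prop:connection}, the
  identifications $P_x=F(x)$ form a natural isomorphism
  $\hol(P,A)\Rightarrow F$.  So $\hol_M$ is essentially surjective.  A
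  natural transformation $\hol(P,A)\Rightarrow\hol(P',A')$ is the same
  thing as an equivariant map of sets $P\to P'$ that covers $\id_M$ and
  satisfies \eqref{eq:natural}.  So $\hol_M$ is fully faithful by
  Proposition~\ref{prop:morphisms}.
\end{proof}

\part{Transport over stacks}

\section{The equivalence of fibered categories}\label{sec:stacks}

In this section we let the manifold vary.  Let $B^\nabla G$ be the
category of all principal $G$-bundles with connections, with the
morphisms of Section~\ref{sec:functors}.  It is a stack over $\Man$,
since bundles, connection forms and morphisms pull back and glue.  A
smooth map $f:M\to M'$ preserves thin homotopies and smooth families of
loops.  So a transport functor $F'$ on $M'$ pulls back to the transport
functor $f^*F'$ on $M$ given by $(f^*F')([\gamma])=F'([f\circ\gamma])$.

\begin{definition}
  The objects of the category $\transu$ are the pairs $(M,F)$ with
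  $F\in\trans(M)$.  A morphism $(M,F)\to(M',F')$ consists of a smooth
  map $f:M\to M'$ and a natural isomorphism
  $\alpha:F\Rightarrow f^*F'$.  (Recording $\alpha\inv$ instead gives an
  isomorphic category.)  Projection to $M$ makes $\transu$ a category
  fibered in groupoids over $\Man$.
\end{definition}

By Proposition~\ref{prop:hol} and \eqref{eq:natural}, the assignments
$(P\to M,A)\mapsto(M,\hol(P,A))$ and
$\varphi\mapsto\bigl(f,(\varphi|_{P_x})_{x\in M}\bigr)$ define a functor
$\hol:B^\nabla G\to\transu$ over $\Man$.  We can now prove the main
theorem of \cite{CLW}.

\begin{theorem}\label{thm:main}
  Holonomy $\hol:B^\nabla G\to\transu$ is an equivalence of categories
  fibered in groupoids over $\Man$.
\end{theorem}

\begin{proof}
  Proposition~\ref{prop:morphisms} says that $\hol$ is fully faithful.
  For an object $(M,F)$ let $R(M,F)$ be the bundle with connection built
  in Section~\ref{sec:proof}, and let
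  $\varepsilon_F:\hol(R(M,F))\to(M,F)$ be the isomorphism over $\id_M$
  found there.  For $m:(M,F)\to(M',F')$ let $R(m)$ be the unique
  morphism whose image under $\hol$ is
  $\varepsilon_{F'}\inv\circ m\circ\varepsilon_F$.  Then $R$ is a
  functor over $\Man$, and $\varepsilon:\hol\circ R\Rightarrow\id$ is a
  natural isomorphism.  The preimages under $\hol$ of the morphisms
  $\varepsilon_{\hol(P,A)}$ form a natural isomorphism
  $R\circ\hol\Rightarrow\id$.  The components of both cover identity
  maps.
\end{proof}

\section{Bundles with connections over stacks}

In this section we record the consequences drawn in
\cite[Corollary~5.5, Theorems~6.4 and~6.7]{CLW}.  For a stack $\calX$,
bundles with connections and transport functors over $\calX$ are by
definition the objects of the categories $[\calX,B^\nabla G]$ and
$[\calX,\transu]$ of functors over $\Man$.  For a Lie groupoid
$\Gamma=\{\Gamma_1\rightrightarrows\Gamma_0\}$, a {\sf $\Gamma$-cocycle}
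in a fibered category is an object over $\Gamma_0$ together with an
isomorphism between its two pullbacks to $\Gamma_1$ that is compatible
with the multiplication of $\Gamma$.

\begin{corollary}
  The fibered category $\transu$ is a stack.  For every stack $\calX$,
  holonomy induces an equivalence
  $[\calX,B^\nabla G]\to[\calX,\transu]$.  For every Lie groupoid
  $\Gamma$, it induces an equivalence between the categories of
  $\Gamma$-cocycles in $B^\nabla G$ and in $\transu$.
\end{corollary}

\begin{proof}
  A fibered category equivalent to a stack is a stack.  Composition with
  $R$ is a quasi-inverse to composition with $\hol$.  Finally, a functor
  over $\Man$ between categories fibered in groupoids preserves
  pullbacks.  So $\hol$, $R$ and the two natural isomorphisms in the
  proof of Theorem~\ref{thm:main} all pass to cocycles.
\end{proof}

\appendix

\section{The diffeological form of the smoothness condition}\label{app}

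In \cite{CLW} a functor $F:\pithin(M)\to\gtors$ is a transport functor
if each restriction $\fund(M,x)\to\Aut(F(x))$ to classes of loops is a
map of diffeological spaces, that is, if it takes plots to smooth maps.
The plots of $\fund(M,x)$ are the maps, defined on open subsets of
Euclidean spaces, that locally have the form $u\mapsto[p_u]$ for a
smooth family of paths $(p_u)$.  Thin homotopies fix endpoints, so these
paths are loops at $x$.  The smooth structure on $\Aut(F(x))$ is the one
for which evaluation at any $z\in F(x)$ is a diffeomorphism onto $F(x)$.
Since smoothness is a local property, the condition says exactly that
$u\mapsto p_u\cdot z$ is smooth for all $z\in F(x)$ and all smooth
families of loops at $x$.  This is Definition~\ref{def:transport}.

\end{document}
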